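\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\psb}{\overline{\psi}}

\begin{document}
\title{Characteristic and Ehrhart Polynomials\\ of Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be an irreducible finite complex reflection group and let $\chi(\cW,t)$ be the characteristic polynomial of its arrangement. When $W$ is a Weyl group, a theorem of Haiman and of Blass and Sagan says that $\chi(\cW,t)$ counts lattice points in a dilated alcove. We remove the hypothesis that $W$ is a Weyl group. For every $W$ we construct a rational simplex whose $t$-th dilate has $\chi(\cW,t)/|W|$ interior lattice points, for all $t$ at which $W$ has a graded parking space. For $H_3$ and $H_4$ the formula of Blass and Sagan survives unchanged, with $(2,2,5)$ and $(2,2,10,15)$ in place of the coefficients of the highest root, and no other lists work. For thirty of the thirty-four exceptional groups, these two among them, we show that no polytope could give a larger range of $t$.
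\end{abstract}

\section{Introduction and Background}

A {\it reflection} of $V=\C^n$ is a linear map of finite order whose fixed space is a hyperplane, and a {\it reflection group} is a finite group $W$ generated by reflections. We always assume that $W$ fixes no nonzero vector. The reflecting hyperplanes form an arrangement $\cW$. Let $L(\cW)$ be its lattice of intersections, ordered by reverse inclusion, with M\"obius function $\mu$. Orlik and Solomon~\cite{OS1} proved that the {\it characteristic polynomial} factors as
$$
\chi(\cW,t)=\sum_{X\in L(\cW)}\mu(V,X)\,t^{\dim X}=\prod_{i=1}^n(t-b_i),
$$
where the $b_i$ are the {\it coexponents} of $W$. The irreducible reflection groups are the symmetric groups $A_n$, the groups $G(m,p,n)$ with $m\ge2$ and $p\mid m$, and the exceptional groups $G_4,\ldots,G_{37}$. We use Coxeter names for the real groups; in particular $I_2(m)=G(m,m,2)$. The orders, the degrees $d_i$ and the codegrees $b_i-1$ are tabulated in~\cite[pp.~274--275]{LT}.

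If $\Sigma\subset\R^n$ is an $n$-dimensional polytope with rational vertices, let $\psb(\Sigma,t)$ be the number of points of $\Z^n$ in $t\Sigma$, and let $\psi(\Sigma,t)$ be the number in its interior. These are the {\it Ehrhart quasi-polynomials} of $\Sigma$; see~\cite[Chapter~4]{St}. Given positive integers $c=(c_1,\ldots,c_n)$, put
$$
S(c)=\{x\in\R_{\ge0}^n : c_1x_1+\cdots+c_nx_n\le1\},
$$
and write $\psi_c(t)$ and $\psb_c(t)$ for its two counting functions. Theorem~4.1 of Blass and Sagan~\cite{BS}, found independently by Haiman~\cite[\S7.4]{Ha}, can be stated as follows. If $W$ is an irreducible Weyl group and $c$ lists the coefficients of its highest root, then
\begin{equation}\label{BS}
\chi(\cW,t)=n!\,c_1\cdots c_n\cdot\psi_c(t)
\end{equation}
for all positive $t$ prime to the $c_i$. Here $S(c)$ is the fundamental alcove and $\Z^n$ is the coweight lattice.

This result has been developed in many ways. Athanasiadis~\cite{At} gave a uniform proof, and Suter~\cite{Su} and Kamiya, Takemura and Terao~\cite{KTT} studied $\psi_c(t)$ for all $t$. There are versions for deformations~\cite{Yo}, for subarrangements~\cite{ATY}, and for the group action~\cite{Uc}. All of this work concerns Weyl groups. The other groups have no affine Weyl group and no alcove, and most of them preserve no lattice in $V$. Kuroda and Tsujie~\cite{KT} treat $H_3$ and $H_4$ by counting over residue rings of $\Z[(1+\sqrt5)/2]$, rather than in a polytope. Cuntz and Stump~\cite{CS} showed that $H_4$ does not have a root poset with the expected properties.

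We shall see that a simplex exists nevertheless. Section~2 extends~(\ref{BS}) to every exceptional group of rank at least three. Section~3 contains the main theorem, which gives an Ehrhart interpretation of $\chi(\cW,t)$ for every reflection group. Sections~4 and~5 derive consequences and show in what respects the theorem cannot be improved. Like the proof in~\cite{BS}, ours uses the classification. Every computation can be done by hand.

It remains to describe the range of $t$. Call a positive integer $t$ {\it admissible} for an irreducible $W$ if it satisfies the condition
$$
\begin{array}{ll}
\gcd(t,n+1)=1&\text{for }A_n,\\
t\equiv\pm1 \pmod m&\text{for }I_2(m),\\
t\equiv1\pmod m&\text{for the other }G(m,p,n)\text{, with }p=1\text{ if }n=1,\\
\gcd(t,6)=1&\text{for }F_4,\ E_6,\ E_7,\\
\gcd(t,30)=1&\text{for }E_8,
\end{array}
$$
or, for the remaining groups, the congruence in Table~\ref{T1} or Table~\ref{T2}. For reducible $W$ we ask that $t$ be admissible for each factor. These conditions are due to Ito and Okada~\cite[Theorem~1.4]{IO}. They proved, for irreducible $W$, that $t$ is admissible exactly when $w\mapsto\det(1-q^tw)/\det(1-qw)$ is the character of a graded representation, called a {\it parking space}. If $W$ is not dihedral, it is equivalent to say that $w\mapsto t^{\dim V^w}$ is a permutation character. Stack and Williams~\cite{SW} have realized these spaces algebraically. Our proofs use only the congruences.

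\section{Reflection Arrangements with Marks}

We call positive integers $c_1,\ldots,c_n$ {\it marks} for $W$ if~(\ref{BS}) holds for every admissible $t$. In that case we put
$$
f=\frac{|W|}{n!\,c_1\cdots c_n},
$$
which for the coefficients of a highest root is the index of connection. Here is our first result.

\begin{thm}\label{marks}
Each group in Table~\ref{T1} has the marks shown there. Consequently every exceptional reflection group of rank at least three has marks.
\end{thm}

\begin{table}[ht]
\footnotesize
$$
\begin{array}{c|r|l|l|l|c}
W&|W|&\text{coexponents}&\text{admissible }t&\text{marks}&f\\ \hline
G_{12}&48&1,11&1,11,17,19\bmod24&3,8&1\\
H_3&120&1,5,9&1,5,9\bmod10&2,2,5&1\\
G_{24}&336&1,9,11&1,9,11\bmod14&2,4,7&1\\
G_{27}&2160&1,19,25&1,19,25\bmod30&3,6,20&1\\
H_4&14400&1,11,19,29&1,11,19,29\bmod30&2,2,10,15&1\\
G_{29}&7680&1,9,13,17&1,9,13,17\bmod20&2,4,5,8&1\\
G_{31}&46080&1,13,17,29&1\bmod4,\text{ prime to }15&4,5,8,12&1\\
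G_{33}&51840&1,7,9,13,15&1\bmod6&1,3,3,4,6&2\\
G_{34}&39191040&1,13,19,25,31,37&1\bmod6,\text{ prime to }7&3,4,6,7,9,12&1\\ \hline
G_{25}&648&1,4,7&1\bmod6&3,3,3&4\\
G_{26}&1296&1,7,13&1\bmod6&6,6,6&1\\
G_{32}&155520&1,7,13,19&1,7,13,19\bmod30&6,6,6,6&5
\end{array}
$$
\caption{Marks for exceptional groups}\label{T1}
\end{table}

As an illustration, take $W=H_3$ and $t=15$. The inequality $2x+2y+5z<15$ has six solutions in positive integers with $z=1$ and one with $z=2$. In agreement with the theorem, $\chi(\cW,15)=14\cdot10\cdot6=120\cdot7$.

We first collect some standard facts. Put $c_0=1$, $h=c_0+\cdots+c_n$ and $N=n!\,c_1\cdots c_n$. Introducing a slack variable $x_0$ shows that $\psi_c(t)$ and $\psb_c(t)$ count the positive and the nonnegative integer solutions of
\begin{equation}\label{slack}
c_0x_0+c_1x_1+\cdots+c_nx_n=t.
\end{equation}

\begin{lem}\label{waves}
For $t\ge1$ we have $\psi_c(t)=\sum_\zeta P_\zeta(t)\zeta^t$, a finite sum over roots of unity. If $\zeta$ has order $d$, then $P_\zeta$ is a polynomial of degree less than the number of $i\in\{0,\ldots,n\}$ with $d\mid c_i$. If this formula is used to extend $\psi_c$ to $\Z$, then
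\begin{equation}\label{values}
\psi_c(t)=\begin{cases}\psb_c(t-h)&\text{if }t>h,\\ 0&\text{if }0<t<h,\\ (-1)^n\psb_c(-t)&\text{if }t<0.\end{cases}
\end{equation}
Moreover $\psi_c(h-t)=(-1)^n\psi_c(t)$ and $NP_1(t)=t^n-\frac{nh}2t^{n-1}+\cdots$.
\end{lem}

\begin{proof}
By~(\ref{slack}), the generating function of $\psi_c$ is $z^h/\prod_{i=0}^n(1-z^{c_i})$. Its partial fraction expansion gives the formula, the degree bounds and the leading coefficient of $P_1$. The first two cases of~(\ref{values}) follow from~(\ref{slack}), and the third is Ehrhart reciprocity. They imply the symmetry for $t>h$, and hence for all $t$. Therefore $P_1(h-t)=(-1)^nP_1(t)$, which determines the second coefficient of $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{marks}]
The second assertion follows from the first and~(\ref{BS}). In the last three rows of the table all the marks equal some $g$, and admissible $t$ have the form $gk+1$. Then $\psi_c(t)=\binom kn$, so $N\psi_c(t)=\prod_{j=0}^{n-1}(t-1-jg)$ as required.

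For the other nine rows, let $T$ be the set of all integers, of either sign, that satisfy the listed congruence conditions. We shall show that
$$
\Delta(t)=\psi_c(t)-\chi(\cW,t)/N
$$
vanishes on $T$. In each row $\sum b_i=nh/2$, and no $d>1$ divides all the marks. So by Lemma~\ref{waves} the coefficient of each $\zeta^t$ in $\Delta$, including $\zeta=1$, has degree at most $n-2$. Also $0<b_i<h$, so $\Delta$ vanishes at every coexponent.

Further zeros of $\Delta$ are listed below. An entry $t:v$ means that $\psi_c(t)=v=\chi(\cW,t)/N$, where the left side is found from~(\ref{values}) by direct counting.
$$
\begin{array}{c|c|l}
W&h&t:v\\ \hline
G_{12}&12&17:2,\quad19:3\\
H_3&10&11:1\\
G_{24}&14&-5:-4,\quad-3:-2,\quad15:1,\quad29:30\\
G_{27}&30&-11:-6,\quad-5:-2,\quad31:1,\quad49:16\\
H_4&30&-1:1,\quad31:1,\quad41:22\\
G_{29}&20&-7:8,\quad-3:2,\quad21:1\\
G_{31}&30&37:3\\
G_{33}&18&-5:-14,\quad19:2\\
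G_{34}&42&-23:144,\quad-17:54,\quad-11:16,\quad-5:3,\\
&&43:1,\quad55:27,\quad61:80
\end{array}
$$
For $G_{34}$ it helps to group the marks $3,6,9,12$ together. This gives
$$
\psb_c(s)=\sum_{a,b\ge0,\ 4a+7b\le s}A\bigl(\lfloor(s-4a-7b)/3\rfloor\bigr),
$$
where $A(j)$ counts the partitions of size at most $j$ into parts at most $4$. The values $A(0),\ldots,A(7)$ are $1,2,4,7,12,18,27,38$.

We now check that these zeros suffice. Below, $a$ denotes a constant.

\medskip\noindent{\it The group $G_{12}$.} Here $\Delta$ has period $24$, and it vanishes at $1,11,17,19$.

\medskip\noindent{\it The groups $H_3$, $G_{24}$, $G_{27}$.} A nonconstant $P_\zeta$ can occur only when $\zeta$ has order $1$ or $2$, or order $3$ in the case of $G_{27}$. For these $\zeta$ the power $\zeta^t$ is constant on $T$. Hence $\Delta(t)=at+\beta(t)$ on $T$, where $\beta$ has period $10$, $28$, $60$ respectively. The pairs of zeros $\{1,11\}$, $\{1,29\}$, $\{-11,49\}$ give $a=0$. The known zeros meet every class of $T$ modulo the period, so $\beta=0$ on $T$.

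\medskip\noindent{\it The group $H_4$.} Put $D(t)=\Delta(t+30)-\Delta(t)$. The roots of unity of order $3$, $10$ and $15$ have constant coefficients and drop out of $D$. Those of order $5$ have coefficients of degree at most one. So for odd $t$ we have $D(t)=at+\beta(t)$ with $\beta$ of period $5$. From $D(1)=D(11)=0$ we get $a=\beta(1)=0$, and then $D(-1)=0$ gives $\beta(-1)=0$. Thus $\Delta$ has period $30$ on $T$, and it vanishes at $1,11,19,29$.

\medskip\noindent{\it The group $G_{29}$.} Put $D(t)=\Delta(t+20)-\Delta(t)$. For $t\equiv1\pmod4$ the roots of order $1$, $2$, $4$ contribute a polynomial of degree at most two to $\Delta$, while those of order $5$ and $8$ have constant coefficients. So $D(t)=at+\beta(t)$ with $\beta$ of period $8$. Since $D(-7)=D(-3)=D(1)=0$, the function $\Delta$ has period $20$ on $T$. It vanishes at $1,9,13,17$.

\medskip\noindent{\it The group $G_{31}$.} For $t\equiv1\pmod4$, the function $\Delta$ is the sum of a polynomial of degree at most two and three functions of periods $3$, $8$ and $5$. (The roots of order $6$ and $12$ contribute to the first of these three.) The map $t\mapsto30-t$ preserves both $T$ and $\Delta$. It exchanges the two classes of $T$ modulo $3$, and also the two classes modulo $8$. Averaging over this map gives $\Delta(t)=a(t-15)^2+\beta(t)$ on $T$, where $\beta$ is even and has period $5$. Now $\Delta(17)=\Delta(37)=0$ gives $a=\beta(2)=0$, and $\Delta(1)=0$ gives $\beta(1)=0$.

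\medskip\noindent{\it The group $G_{33}$.} The sequence $\Delta(6k+1)$ is a polynomial of degree at most three plus a multiple of $(-1)^k$. So it satisfies a linear recurrence of order five. It vanishes for $-1\le k\le3$, and hence for all $k$.

\medskip\noindent{\it The group $G_{34}$.} Write $t=6k+1$. The roots of order $1,2,3,6$ contribute to $\Delta$ a polynomial of degree at most four. Those of order $4$ and $12$ contribute $(-1)^k$ times a polynomial of degree at most one. Those of order $9$ and $7$ contribute sequences of periods $3$ and $7$ in $k$. Therefore $D_k=\Delta(6k+43)-\Delta(6k+1)$ satisfies the recurrence of order eight with characteristic polynomial
$$
(z-1)^4(z+1)^2(z^2+z+1).
$$
The known zeros give $D_k=0$ for $-4\le k\le3$, $k\ne1$. Finally, $\Delta(7)=0+\frac17$ and $\Delta(49)=7-\frac{48}7=\frac17$, so $D_1=0$ too. Thus $\Delta$ has period $42$ on $T$, and the coexponents represent all six classes.
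\end{proof}

Some of these lists have appeared in algebraic geometry. Markushevich and Moreau~\cite{MM} proved that the quotient of the Jacobian of Klein's quartic by $G_{24}$ is the weighted projective space with weights $1,2,4,7$. Rains~\cite{Ra} proved that every irreducible crystallographic complex reflection group has such a quotient. He tabulated the weights and computed the Hilbert functions in infinitely many degrees. For $G_{12}$, $G_{24}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$, Theorem~\ref{marks} should be viewed as an elementary counterpart of that work, and we claim no priority for their weights. The groups $H_3$, $H_4$ and $G_{27}$ preserve no lattice in $V$, so that theory does not reach them.

\section{Arbitrary Reflection Arrangements}

Not every group has marks, as Proposition~\ref{unique} will show. If we allow all rational simplices, however, then there are no exceptions, and the factor $f$ can be eliminated as well.

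\begin{thm}\label{main}
For every finite complex reflection group $W$ of rank $n$ there is a rational polytope $\Sigma_W\subset\R^n$ such that
\begin{equation}\label{maineq}
\chi(\cW,t)=|W|\cdot\psi(\Sigma_W,t)
\end{equation}
for all admissible $t$. If $W$ is irreducible, then $\Sigma_W$ is a simplex.
\end{thm}

For example, the simplex for $I_2(5)$ is the triangle with vertices $(\frac15,0)$, $(\frac65,0)$ and $(\frac15,\frac15)$. The interior lattice points of its ninth dilate are $(x,1)$ for $2\le x\le5$, and $\chi(\cW,9)=8\cdot5=10\cdot4$.

To dispose of $f$ we imitate the familiar action of diagram automorphisms on an alcove. For a Weyl group this amounts to passing to the coroot lattice, as in~\cite{Ha}.

\begin{lem}\label{sub}
Suppose that the list $c_0=1,c_1,\ldots,c_n$ can be split into blocks of equal numbers so that the sum of each block is divisible by a positive integer $f$. Then there is a sublattice $\Lambda\subseteq\Z^n$ of finite index such that, for every $t$ prime to $f$, the simplex $tS(c)$ contains $\psb_c(t)/f$ points of $\Lambda$ and its interior contains $\psi_c(t)/f$.
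\end{lem}

\begin{proof}
Order each block, with the index $0$ first in its own, and let $\pi$ permute the indices of each block cyclically. If $i$ is the $j$-th index of its block, put $a_i=(j-1)c_i$. Then $a_0=0$ and $a_{\pi(i)}\equiv a_i+c_i\pmod f$ for all $i$. Let $\lambda(x)=\sum a_ix_i$, and let $\Lambda$ be the kernel of $\lambda$ modulo $f$. Moving each $x_i$ to position $\pi(i)$ permutes the positive solutions of~(\ref{slack}), and also the nonnegative ones. It adds $t$ to $\lambda$ modulo $f$. Since $t$ is prime to $f$, all residues of $\lambda$ occur equally often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking products of polytopes reduces the problem to irreducible $W$. We are free to count the points of a sublattice of finite index, since a rational linear map carries it onto $\Z^n$. We shall use the following identity, obtained by summing $u-my$ over $y$. If $u\ge0$ has remainder $r$ on division by $m$, then
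\begin{equation}\label{tri}
\bigl|\{(x,y)\in\Z_{>0}^2: x+my\le u\}\bigr|=\frac{(u-r)(u-m+r)}{2m}.
\end{equation}
The data for the exceptional groups not yet considered are in Table~\ref{T2}.

\begin{table}[ht]
\small
$$
\begin{array}{c|r|l|l|l}
W&|W|&\text{coexponents}&\text{admissible }t&\text{parameters}\\ \hline
G_5&72&1,7&1\bmod6&(m,p)=(6,1)\\
G_7&144&1,13&1\bmod12&(m,p)=(12,2)\\
G_{10}&288&1,13&1\bmod12&(m,p)=(12,1)\\
G_{11}&576&1,25&1\bmod24&(m,p)=(24,2)\\
G_{15}&288&1,25&1\bmod24&(m,p)=(24,4)\\
G_{18}&1800&1,31&1\bmod30&(m,p)=(30,1)\\
G_{19}&3600&1,61&1\bmod60&(m,p)=(60,2)\\ \hline
G_4&24&1,3&1,3\bmod6&(W',g)=(A_2,2)\\
G_8&96&1,5&1,5\bmod12&(W',g)=(A_2,4)\\
G_{16}&600&1,11&1,11\bmod30&(W',g)=(A_2,10)\\
G_6&48&1,9&1,9\bmod12&(W',g)=(I_2(6),2)\\
G_9&192&1,17&1,17\bmod24&(W',g)=(I_2(6),4)\\
G_{17}&1200&1,41&1,41\bmod60&(W',g)=(I_2(6),10)\\ \hline
G_{13}&96&1,17&1,17\bmod24&(g,m)=(2,12),\ v=(1/2,1/8)\\
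G_{14}&144&1,19&1,19\bmod24&(g,m)=(3,8),\ v=(5/6,0)\\
G_{20}&360&1,19&1,19\bmod30&(g,m)=(6,5),\ v=(1/6,1/6)\\
G_{21}&720&1,49&1,49\bmod60&(g,m)=(6,10),\ v=(11/12,0)\\ \hline
G_{22}&240&1,29&1,29,41,49\bmod60&
\end{array}
$$
\caption{The remaining exceptional groups}\label{T2}
\end{table}

\medskip\noindent{\it Case 1: $A_n$, $F_4$, $E_6$, $E_7$, $E_8$, and Table~\ref{T1} apart from $G_{25}$ and $G_{32}$.}
These groups have marks, by~(\ref{BS}) and Theorem~\ref{marks}. If $f=1$, take $\Sigma_W=S(c)$. The others are $A_n$, $E_6$, $E_7$ and $G_{33}$, with $f=n+1,3,2,2$. For them we use $S(c)$ with the lattice of Lemma~\ref{sub}. The respective blocks are
$$
(1,\ldots,1),\qquad(1,1,1)(2,2,2)(3),\qquad(1,1)(2,2,2)(3,3)(4),\qquad(1,1)(3,3)(4)(6).
$$

\medskip\noindent{\it Case 2: $G(m,p,n)$ with $p<m$, and the first block of Table~\ref{T2}.}
In all these cases the order is $m^nn!/p$, the coexponents are $1,m+1,\ldots,(n-1)m+1$, and $t=mk+1$. So $\chi(\cW,t)/|W|=p\binom kn$. Take $\Sigma_W=S(m/p,m,\ldots,m)$. The interior lattice points of $t\Sigma_W$ are the positive solutions of
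$$
x_1+p(x_2+\cdots+x_n)\le pk.
$$
Write $x_1=p(y-1)+j$ with $y\ge1$ and $1\le j\le p$. The inequality becomes $y+x_2+\cdots+x_n\le k$, so there are $p\binom kn$ solutions.

\medskip\noindent{\it Case 3: $G(m,m,n)$ with $n\ge2$.}
The order is $m^{n-1}n!$, and the coexponents are $1,m+1,\ldots,(n-2)m+1$ and $(n-1)(m-1)$. Take
$$
\Sigma_W=S(1,m,\ldots,m)+(1/m,0,\ldots,0).
$$
For admissible $t$ the number $t/m$ is not an integer. So, with $y=x_1-\lfloor t/m\rfloor$, the interior lattice points of $t\Sigma_W$ are given by
\begin{equation}\label{mmn}
y\ge1,\qquad x_2,\ldots,x_n\ge1,\qquad y+m(x_2+\cdots+x_n)\le t.
\end{equation}
Suppose that $t=mk+1$. There are $\binom k{n-1}$ solutions with $y=1$. The substitution of Case~2, applied to $y-1$, shows that there are $m\binom kn$ others. The total is
$$
\binom k{n-1}\frac{t-(n-1)(m-1)}n=\frac{\chi(\cW,t)}{|W|}.
$$
If $n=2$ and $t\equiv-1\pmod m$, then~(\ref{tri}) gives the required value $(t-1)(t-m+1)/2m$.

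\medskip\noindent{\it Case 4: $G_{25}$, $G_{32}$, and the second block of Table~\ref{T2}.}
Let $(W',g)$ be $(A_3,3)$ for $G_{25}$, $(A_4,6)$ for $G_{32}$, and as in the table otherwise. In each case an admissible $t$ has the form $g(u-1)+1$ with $u$ admissible for $W'$, and
$$
|W|=g^n|W'|,\qquad\chi(\cW,t)=g^n\chi(\cW',u).
$$
Let $c$ be the coefficients of the highest root of $W'$. Let $\Lambda$ be the lattice of Case~1 in type $A$, and let $\Lambda=\Z^2$ for $I_2(6)$, where $c=(2,3)$ and $f=1$. Then the interior of $uS(c)$ contains $\chi(\cW',u)/|W'|$ points of $\Lambda$. For integral $x$, the inequalities $\sum c_ix_i<u$ and $\sum gc_ix_i<t$ are equivalent. So we may use $S(gc)$ with the lattice $\Lambda$.

\medskip\noindent{\it Case 5: $G_{13}$, $G_{14}$, $G_{20}$, $G_{21}$.}
Take $\Sigma_W=S(g,gm)+v$. For admissible $t$ the vector $(t-1)v$ is integral. After subtracting it, the interior lattice points of $t\Sigma_W$ become the positive solutions of
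$$
x+my<t/g+v_1+mv_2.
$$
For the four groups in order, this says that $x+my\le u$, where
$$
u=\frac{t+3}2,\qquad\frac{t+2}3,\qquad\frac{t+5}6,\qquad\frac{t+5}6.
$$
We have $u\equiv\pm2\pmod m$ for the first group and $u\equiv\pm1\pmod m$ for the others. By~(\ref{tri}) the numbers of solutions are
$$
\frac{(t-1)(t-17)}{96},\quad\frac{(t-1)(t-19)}{144},\quad\frac{(t-1)(t-19)}{360},\quad\frac{(t-1)(t-49)}{720},
$$
as required.

\medskip\noindent{\it Case 6: $G_{22}$.}
Let $\Sigma_W$ be the triangle defined by $y\ge0$ and $8|x-\frac12|+30y\le1$. For odd $t$ and an integer $y$ with $0<30y<t$, the interior of $t\Sigma_W$ has $\rho(t-30y)$ lattice points at height $y$, where $\rho(s)=2\lfloor(s+4)/8\rfloor$. Checking $t\equiv1$ and $t\equiv5\pmod8$ separately, we find that
$$
\psi(\Sigma_W,t+60)-\psi(\Sigma_W,t)=\rho(t+30)+\rho(t)=\frac{t+15}2.
$$
The polynomial $(t-1)(t-29)/240$ satisfies the same difference equation. At $t=1,29,41,49$ both functions take the values $0,0,2,4$. This exhausts the classification.
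\end{proof}

\section{Catalan Numbers and Sharpness}

Haiman~\cite{Ha} showed that the coroot lattice points in a closed dilated alcove are counted by what are now called rational Catalan numbers. Our simplices have the same property for all Coxeter groups, and for some others.

\begin{cor}
Let $W$ be an irreducible finite Coxeter group, an irreducible $G(m,m,n)$, or one of $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$, $G_{34}$. Then for every admissible $t$,
$$
\psb(\Sigma_W,t)=\prod_{i=1}^n\frac{t+d_i-1}{d_i}.
$$
\end{cor}

\begin{proof}
For the groups from Case~1, and for $B_n=G(2,1,n)$, let $h=1+\sum c_i$. Then $\psb(\Sigma_W,t)=\psi(\Sigma_W,t+h)$ by~(\ref{values}) and Lemma~\ref{sub}. For $G(m,m,n)$, the lattice points of the closed simplex are given by~(\ref{mmn}) with $x_i\ge1$ relaxed to $x_i\ge0$. So the same equation holds with $h=(n-1)m$. In every case $h$ is the largest degree, $t+h$ is admissible, and the numbers $h-b_i$ are the numbers $d_i-1$ in some order. Now apply~(\ref{maineq}) at $t+h$ and use $|W|=\prod d_i$.
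\end{proof}

For instance, the Catalan number $280$ of $H_4$ is the number of nonnegative integer solutions of $2x_1+2x_2+10x_3+15x_4\le31$. Replacing $31$ by $30k+1$ gives all the Fuss--Catalan numbers of $H_4$. The corollary does not hold for all of our simplices: for $G_4$ and $t=3$, its two sides are $1$ and $2$.

Next we consider the range of $t$. Whatever polytope is used,~(\ref{maineq}) can hold only if $|W|$ divides $\chi(\cW,t)$. For most exceptional groups this is the only obstruction.

\begin{thm}
Let $W$ be an exceptional group other than $G_{25}$, $G_{33}$, $E_6$, $E_7$, and let $t$ be a positive integer. Then~(\ref{maineq}) holds if and only if $|W|$ divides $\chi(\cW,t)$, and this happens if and only if $t$ is admissible.
\end{thm}

\begin{proof}
We need only show that divisibility fails when $t$ is not admissible. Let $M$ be the modulus of the admissibility condition, so that $M=60$ for $G_{31}$ and $M=42$ for $G_{34}$. By inspection, $t$ is admissible exactly when, for each maximal prime power $q$ dividing $M$, it is congruent modulo $q$ to some coexponent. Suppose this fails for some $q$. If $q$ is prime, then $q$ divides $|W|$ but not $\chi(\cW,t)$. If $q=4$, the same is true of $2^{n+1}$.

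The only other possibility is $q=8$ and $n=2$. Then $32\nmid\chi(\cW,t)$, which settles $G_9$, $G_{11}$, $G_{13}$ and $G_{15}$. For $G_{12}$ and $G_{14}$ the two coexponents differ modulo $4$. So $16\nmid\chi(\cW,t)$, whereas $16$ divides $|W|$.
\end{proof}

For noncrystallographic Coxeter groups we can also determine all possible marks. Part~(b) shows that the simplices $S(c)$ would not have sufficed in Case~3.

\begin{prop}\label{unique}
(a) The marks of $H_3$ and of $H_4$ are unique up to order.

(b) For $m\ge3$, the group $I_2(m)$ has marks only if $m\in\{3,4,6\}$.
\end{prop}

\begin{proof}
Let $c$ be marks for one of these groups, and let $h_W$ be its Coxeter number. Since $\chi(\cW,h_W+1)=|W|$, the number $f=\psi_c(h_W+1)$ is a positive integer.

(a) We have $fc_1\cdots c_n=20$ or $600$, so the $c_i$ have no common factor. By Lemma~\ref{waves}, comparing the coefficients of $t^{n-1}$ in~(\ref{BS}) gives $1+\sum c_i=h_W$. Hence $f=\psb_c(1)$ is one more than the number of marks equal to $1$. Running through the factorizations of $20$ and $600$ leaves only $(2,2,5)$ for $H_3$, and only $(2,2,10,15)$ and $(1,3,5,20)$ for $H_4$. The last list has $\psi_c(49)=151$, whereas~(\ref{BS}) requires $152$.

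(b) Here $fc_1c_2=m$. Since $\psi_c(m-1)=0<\psi_c(m+1)$, the sum $c_1+c_2$ is $m-1$ or $m$. If $c_1\le c_2$, then $c_2$ divides $c_1+1$ or $c_1$. Together with $c_1c_2\mid m$, this leaves $c=(1,1),(1,2),(2,2),(2,3)$, with $m=3,4,4,6$.
\end{proof}

\section{Embedded Subspace Arrangements}

The other theorem of Blass and Sagan~\cite[Theorem~2.1]{BS} concerns subspace arrangements embedded in type $B$. One might hope to combine it with Theorem~\ref{main} by using the boundary of $\Sigma_W$. We close by showing that the natural way of doing so is impossible.

For $X\in L(\cW)$, let $W_X$ and $N_X$ be the pointwise and setwise stabilizers of $X$, and let $\cW^X$ be the restriction of $\cW$ to $X$. Following Orlik and Solomon~\cite{OS2}, consider the numbers
$$
\kappa_X(t)=\frac{\chi(\cW^X,t)}{[N_X:W_X]}.
$$
If $\cA\subseteq L(\cW)$ is a $W$-stable subspace arrangement, then $\chi(\cA,t)=\sum[W:W_X]\kappa_X(t)$, where $X$ runs over representatives of the orbits of flats lying in no member of $\cA$.

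Say that a rational $n$-polytope is {\it typed} for $W$ if its relatively open faces can be labeled by orbits of flats so that, for every admissible $t$, the dilated faces labeled by the orbit of $X$ contain $\kappa_X(t)$ lattice points in all. Such a polytope would interpret every one of these $\chi(\cA,t)$ at once. The alcove of a Weyl group, with the coroot lattice, is typed; see~\cite{Ha,So}.

\begin{prop}
If $m\ge14$ is even, then no rational polygon is typed for $I_2(m)$.
\end{prop}

\begin{proof}
Suppose that $\Sigma$ is typed. Only $\kappa_V$ is quadratic, so $\Sigma$ has area $1/2m$. There are two orbits of reflecting lines, each with $\kappa_X(t)=(t-1)/2$.

For an edge $e$, let $\ell_e$ be its lattice length and let $\alpha_e$ be a primitive integral linear form that is constant on $e$. Let $w_e$ be the length of the interval $\alpha_e(\Sigma)$. Call $e$ {\it integral} if $\alpha_e(e)\in\Z$. Let $t$ tend to infinity through values congruent to $1$ modulo $m$ and modulo all denominators of the vertices. Then $te$ contains $\ell_et+O(1)$ lattice points if $e$ is integral, and none otherwise. So there are disjoint sets $E_1$ and $E_2$ of integral edges, each of total lattice length $1/2$.

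We claim that $w_e\ge1/4$ for $e\in E_1$. We may assume that $w_e<1$, so that no other integral edge is parallel to $e$. Then $\alpha_e$ changes by at least $\ell_{e'}$ along each $e'\in E_2$. Its total variation around the boundary is $2w_e$, which proves the claim. The same bound holds for $e\in E_2$.

The distance from the centroid of a plane convex body to a supporting line is at least one third of the width in that direction~\cite[\S34]{BF}. Cutting $\Sigma$ into triangles with a common vertex at the centroid, we obtain
$$
\frac1{2m}\ge\sum_{e\in E_1\cup E_2}\frac{\ell_ew_e}6\ge\frac1{24}.
$$
Hence $m\le12$.
\end{proof}

We do not know whether $H_3$ and $H_4$ have typed polytopes. Nor do we have a proof of Theorem~\ref{main} that avoids the classification. A first step would be to derive the marks of $H_3$, $H_4$ and $G_{27}$ from the geometry of these groups.

\end{document}
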